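\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem*{Thm*}{Theorem}

\newcommand{\dd}{\partial_E}
\newcommand{\al}{\alpha}
\newcommand{\alg}{\widetilde{\alpha}}
\newcommand{\ka}{\kappa}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}

\title{Boundary walks and Cheeger constants of locally tessellating
  planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent
  We give a short proof of the Keller--Peyerimhoff estimate for the
  {\em Cheeger constants} of a planar graph in terms of its {\em
  combinatorial curvature}. It rests on Euler's formula and one count
  along a boundary walk. Iterating this count improves the constant to
  the optimal one.
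\end{abstract}

\section{Introduction}

Let $G=(V,E,F)$ be a {\em locally tessellating planar graph}, that is,
the graph of a tiling of the plane by polygons which may have
infinitely many sides (details are given in Section
\ref{sec:proof1}). We write $|v|$ and $|f|$ for the degrees of a vertex
$v$ and a face $f$, and we agree that $1/\infty=0$. A pair $(v,f)$ with
$v$ on the boundary of $f$ is a {\em corner} at $v$. The local geometry
of $G$ is measured by the {\em curvature}
$$ \ka(v) = 1-\frac{|v|}{2}+\sum_{\text{corners }(v,f)} \frac{1}{|f|}. $$
For finite $W \subset V$, put $\ka(W)=\sum_{v\in W}\ka(v)$ and
$\vol(W)=\sum_{v \in W}|v|$, and let $\dd W$ consist of the edges with
exactly one end in $W$. The global invariants considered here are the
{\em physical} and the {\em geometric Cheeger constant},
$$ \al(G)=\inf_W \frac{|\dd W|}{|W|} \qquad\text{and}\qquad
   \alg(G)=\inf_W \frac{|\dd W|}{\vol(W)}, $$
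where $W$ runs through the non-empty finite subsets of $V$.

Throughout, $3\le p,q\le\infty$ and $\frac1p+\frac1q\le\frac12$. For
the regular tessellation $G_{p,q}$, whose vertices have degree $p$ and
whose faces have degree $q$, both constants were determined by
H\"aggstr\"om, Jonasson and Lyons and by Higuchi and Shirai.

\begin{Thm*}[see \cite{HJL,HS}]
  For finite $p$ and $q$,
  \begin{equation}\label{eq:regular}
    \al(G_{p,q}) = p\,\alg(G_{p,q}) = (p-2)\sqrt{1-\frac{4}{(p-2)(q-2)}}.
  \end{equation}
\end{Thm*}

Without regularity, negative curvature still forces positive Cheeger
constants \cite{Do,Woe,Hi}; see \cite{Ke} for a survey. Explicit
estimates under {\em lower} degree bounds are due to Mohar \cite{Mo}
and, in sharp form, to Oh \cite{Oh}. Keller and Peyerimhoff \cite{KP}
work instead with a curvature bound and {\em upper} degree bounds. Their
constant $C_{p,q}>0$ is determined by
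\begin{equation}\label{eq:cpq}
  \frac{1}{2C_{p,q}} = \frac12-\frac1q-\frac{1}{q(p-2)}.
\end{equation}
Thus $C_{p,q}=\frac{q(p-2)}{(p-2)(q-2)-2}$ for finite $p,q$, while
$C_{\infty,q}=\frac{q}{q-2}$ and $C_{p,\infty}=1$. Their Theorem 1
consists of (a), (b) and the last sentence of the following statement.

\begin{Thm}[Cheeger constant estimate] \label{thm:main}
  Let $G$ be a locally tessellating planar graph with $|v|\le p$ and
  $\ka(v)\le 0$ for all $v\in V$, and $|f|\le q$ for all $f \in F$. Then
  \begin{equation}\label{eq:main}
    |\dd W| \ge -2C_{p,q}\,\ka(W) \quad\text{for every finite } W\subset V.
  \end{equation}
  In particular:
  \begin{itemize}
  \item[(a)] If $C:=\inf_{v}(-\ka(v))>0$, then $\al(G)\ge 2C_{p,q}C$.
  \item[(b)] If $c:=\inf_{v}(-\ka(v)/|v|)>0$, then $\alg(G)\ge 2C_{p,q}c$.
  \end{itemize}
  Equality holds in (a) and (b) for the $p$-regular tree, with $q=\infty$.
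\end{Thm}

Section \ref{sec:proof1} contains the complete proof. Two of its
ingredients are taken from \cite{KP}: the filling of holes, and the
summation of curvature by Euler's formula, which goes back to
\cite{BP}. In the preprint \cite{KP0} they already give the weaker
constant $\frac{q}{q-2}$, and most of the work in \cite[Section 2]{KP}
goes into the dependence on $p$. The counting there requires every
vertex of $W$ to meet at most $p-2$ edges of $\dd W$. This is arranged
by pruning a hypothetical counterexample, which in turn needs a priori
bounds on $C$ and $c$, a separate lemma on single vertices, and parallel
computations for the two Cheeger quotients.

None of these steps is needed here. We replace them by the observation
that a walk of length $\ell$ is left by at most $p+(p-2)\ell$ edges. The
price is the additive term $p$, and it is paid by the Euler
characteristic $1$ of the filled set.

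The same observation can be applied layer by layer. This leads to the
best possible constant, which to our knowledge is new.

\begin{Thm}[Optimal constant] \label{thm:sharp}
  Let $p,q<\infty$ and $\frac1p+\frac1q<\frac12$. Then \eqref{eq:main},
  (a) and (b) remain true if $C_{p,q}$ is replaced by the larger number
  $$ C^*_{p,q}=\frac{q}{q-2}\left(1-\frac{4}{(p-2)(q-2)}\right)^{-1/2}. $$
  With this constant, equality holds in (a) and (b) for $G_{p,q}$.
\end{Thm}

For example, $C_{7,3}=5$ and $C^*_{7,3}=3\sqrt5$. Theorem
\ref{thm:sharp} is proved in Section \ref{sec:proof2} and plays no role
in the proof of Theorem \ref{thm:main}. Formula \eqref{eq:regular} is
used only for its equality statement. The closest earlier work is
\cite{Oh}, where boundary walks and the removal of their vertices appear
in the comparison of degree-bounded tessellations with $G_{p,q}$.

As in \cite{KP}, there is a spectral consequence. Let $\lambda_0(G)$ be
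the bottom of the spectrum of the Laplacian
$(\widetilde\Delta\varphi)(v)=\frac1{|v|}\sum_{w\sim v}(\varphi(v)-\varphi(w))$
on $\ell^2(V,|\cdot|)$. Fujiwara's inequality
$\lambda_0(G)\ge 1-\sqrt{1-\alg(G)^2}$ from \cite{Fu} gives

\begin{Cor}
  Under the assumptions of Theorem \ref{thm:sharp}(b), we have
  $$ \lambda_0(G)\ge 1-\sqrt{1-(2C^*_{p,q}c)^2}. $$
\end{Cor}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof1}

We begin with the setting. The graph $G$ is embedded in $\R^2$, has
finite vertex degrees, and has no loops or multiple edges. We regard its
faces as open sets, namely the components of $\R^2\setminus G$. From the
definition of a locally tessellating graph in \cite[Section 2]{KP}, only
the following properties are used:
\begin{itemize}
\item $G$ is connected, and a bounded set meets finitely many faces.
\item The boundary of a bounded face $f$ is a cycle of length $|f|$.
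\item There are exactly $|v|$ corners at each vertex $v$.
\end{itemize}

Let $G_W=(W,E_W)$ be the subgraph induced by $W\subset V$. Following
\cite{KP}, we call a non-empty finite set $W$ a {\em polygon} if $G_W$
is connected and each bounded face of $G_W$ is a face of $G$. Going once
around the unbounded face of $G_W$ yields a closed walk, the {\em
boundary walk} of $W$. We denote its length by $\ell(W)$; it is $0$ if
$|W|=1$. By Euler's formula, and because every edge has two sides, the
bounded faces of $G_W$ for a polygon $W$ have
\begin{equation}\label{eq:euler}
  \text{number } \ |E_W|-|W|+1 \qquad\text{and}\qquad
  \text{total degree } \ 2|E_W|-\ell(W).
\end{equation}

\begin{Prop}\label{prop:count}
  Assume $|v|\le p$ and $|f|\le q$ for all vertices and faces. Let $W$
  be a polygon, $b=|\dd W|$ and $\ell=\ell(W)$. Then
  \begin{align}
    \ka(W) &\ge 1-\frac b2+\frac{b+\ell}{q}, \label{eq:gb}\\
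    b &\le p+(p-2)\ell \qquad (\text{if } p<\infty). \label{eq:walk}
  \end{align}
\end{Prop}

\begin{proof}
  There are $\vol(W)=2|E_W|+b$ corners at vertices of $W$. By
  \eqref{eq:euler}, all but $b+\ell$ of them belong to bounded faces of
  $G_W$. Each of these faces contributes $1$ to the sum of $1/|f|$ over
  the corners, and each remaining corner contributes at least $1/q$.
  Hence
  $$ \ka(W)\ge |W|-\frac{2|E_W|+b}{2}+\bigl(|E_W|-|W|+1\bigr)
     +\frac{b+\ell}{q}, $$
  which is \eqref{eq:gb}.

  Let $U$ be the vertex set of the boundary walk. This walk has $\ell$
  steps and connects $U$, so
  \begin{equation}\label{eq:U}
    |U|-1\le\ell \qquad\text{and}\qquad |U|-1\le|E_U|.
  \end{equation}
  An edge of $\dd W$ cannot enter a bounded face of $G_W$, so its end in
  $W$ lies in $U$. Therefore
  $b\le p|U|-2|E_U|\le p+(p-2)(|U|-1)\le p+(p-2)\ell$.
\end{proof}

\begin{Lemma}\label{lem:fill}
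  If $W\neq\emptyset$ is finite and $G_W$ is connected, then there is a
  polygon $W'\supset W$ with $\dd W'\subset\dd W$.
\end{Lemma}

\begin{proof}
  Let $K$ be the complement of the unbounded face of $G_W$. The set
  $W'=V\cap K$ is finite, since $K$ consists of $G_W$ and finitely many
  closed bounded faces of $G$. An edge not in $E_W$ has an end outside
  $W$, and this end lies in the same face of $G_W$ as the interior of
  the edge. So every edge of $G$ is either contained in $K$ or meets $K$
  in at most one end, which belongs to $W$. It follows that
  $G_{W'}=G\cap K$ and $\dd W'\subset\dd W$. A shortest path from a
  vertex of $W'$ to $W$ stays in $K$, so $G_{W'}$ is connected. Its
  bounded faces lie in $K$. They are thus disjoint from $G$, and hence
  are faces of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Both sides of \eqref{eq:main} are additive over the components of
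  $G_W$, so we may assume that $G_W$ is connected. Passing to the set
  $W'$ of Lemma \ref{lem:fill} does not increase the left side and,
  since $\ka\le0$, does not decrease the right side. So we may assume
  that $W$ is a polygon. As $\frac{p}{p-2}\le3$, inequality
  \eqref{eq:walk} gives $\ell\ge\frac{b}{p-2}-3$, and this holds
  trivially for $p=\infty$. Now \eqref{eq:gb} and $q\ge3$ yield
  $$ \ka(W)\ge 1-\frac3q-b\left(\frac12-\frac1q-\frac1{q(p-2)}\right)
     \ge-\frac{b}{2C_{p,q}}. $$
  This proves \eqref{eq:main}. Parts (a) and (b) follow from
  $-\ka(W)\ge C|W|$ and $-\ka(W)\ge c\,\vol(W)$, respectively.

  In the $p$-regular tree we have $\ka\equiv1-\frac p2$, so the two
  lower bounds are $p-2$ and $\frac{p-2}{p}$. A path with $n$ vertices
  has $(p-2)n+2$ boundary edges, and letting $n\to\infty$ shows that
  both bounds are equalities.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
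\label{sec:proof2}

We improve \eqref{eq:walk} by also counting the edges which leave the
boundary walk towards the inside. Let $G$, $p$ and $q$ be as in Theorem
\ref{thm:sharp}. Since $(p-2)(q-2)>4$, the polynomial
$x^2-(p-2)x+\frac{p-2}{q-2}$ has two roots $0<\mu<\lambda$. They satisfy
\begin{equation}\label{eq:roots}
  \lambda+\mu=p-2 \qquad\text{and}\qquad \frac1\lambda+\frac1\mu=q-2,
\end{equation}
and consequently
\begin{equation}\label{eq:rootest}
  \lambda\ge\frac{p-2}{2}\ge\frac pq \qquad\text{and}\qquad
  \mu(q-2)=1+\frac\mu\lambda\le2.
\end{equation}

\begin{Prop}\label{prop:peel}
  Every polygon $W$ satisfies $|\dd W|\le p+\lambda\,\ell(W)$.
\end{Prop}

\begin{proof}
  We use induction on $|W|$. Let $b$, $\ell$ and $U$ be as in
  Proposition \ref{prop:count} and its proof, and put $t=|U|-1$ and
  $e=|E_U|$. Let $W_1,\dots,W_k$ be the vertex sets of the components of
  $G_{W\setminus U}$. We allow $k=0$, which covers the start of the
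  induction. Since the edges of $\dd W$ start in $U$, every edge of
  $\dd W_i$ joins $W_i$ to $U$.

  Each $W_i$ is a polygon. Otherwise a bounded face of the induced graph
  $G_{W_i}$ would contain a vertex of $G$. As $G$ is connected, it would
  then contain a neighbour of $W_i$, that is, a vertex of $U$. This is
  impossible, because $U$ lies in the closure of the unbounded face of
  $G_W$, and hence in that of $G_{W_i}$.

  Put $b'=\sum_i|\dd W_i|$ and $\ell'=\sum_i\ell(W_i)$. The induction
  hypothesis gives $b'\le pk+\lambda\ell'$, so by \eqref{eq:rootest}
  \begin{equation}\label{eq:ind}
    \frac{b'}{\lambda}\le qk+\ell'.
  \end{equation}
  Consider the bounded faces of $G_W$ which are not bounded faces of any
  $G_{W_i}$. We have $|E_W|-\sum_i|E_{W_i}|=e+b'$. Applying
  \eqref{eq:euler} to $W$ and to the $W_i$ shows that there are
  $e+b'-t-k$ such faces, of total degree $2(e+b')-\ell+\ell'$. Each has
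  degree at most $q$, whence
  $$ qk+\ell'\le\ell+(q-2)(e+b')-qt. $$
  Together with \eqref{eq:ind} and $q-2-\frac1\lambda=\frac1\mu$, this
  gives
  $$ b'\ge\mu\bigl(qt-(q-2)e-\ell\bigr). $$
  Finally, the degrees of the vertices in $U$ add up to $b+b'+2e$, and
  $t\le e$ and $t\le\ell$ by \eqref{eq:U}. Using \eqref{eq:rootest} and
  \eqref{eq:roots}, we conclude that
  \begin{align*}
    b &\le p(t+1)-2e-b'\\
      &\le p+(p-\mu q)\,t-\bigl(2-\mu(q-2)\bigr)e+\mu\ell\\
      &\le p+(p-2-2\mu)\,t+\mu\ell\\
      &= p+(\lambda-\mu)\,t+\mu\ell \ \le\ p+\lambda\ell. \qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
  By \eqref{eq:roots},
  $$ q-2-\frac2\lambda=\frac1\mu-\frac1\lambda
     =(q-2)\sqrt{1-\frac{4}{(p-2)(q-2)}}=\frac{q}{C^*_{p,q}}. $$
  Since $\lambda<p-2$, comparison with \eqref{eq:cpq} shows that
  $C^*_{p,q}>C_{p,q}$. As in the proof of Theorem \ref{thm:main}, it
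  suffices to treat a polygon $W$. Inserting $\ell\ge(b-p)/\lambda$ into
  \eqref{eq:gb} and using \eqref{eq:rootest}, we find
  $$ \ka(W)\ge1-\frac{p}{q\lambda}-\frac{b}{2q}\left(q-2-\frac2\lambda\right)
     \ge-\frac{b}{2C^*_{p,q}}. $$
  This is \eqref{eq:main} with the new constant, and (a) and (b) follow
  as before. For $G_{p,q}$ we have $C=pc=\frac{(p-2)(q-2)-4}{2q}$, so
  $2C^*_{p,q}C$ equals the right side of \eqref{eq:regular}. Both
  estimates are therefore equalities in this case.
\end{proof}

\end{document}
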